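\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ef}{\mathcal{E}}
\newcommand{\Gf}{\mathcal{G}}
\newcommand{\Hf}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[A Brill--Noether bound in rank two]{A Brill--Noether bound for rank-two vector bundles with arbitrary determinant on a general curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

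\begin{abstract}
We prove that every semistable rank-two vector bundle $\Ff$ on a general curve of genus $g$ satisfies $h^0(\Ff)h^1(\Ff)\leqslant 7g+2$, and that no rank-two Brill--Noether locus exceeds its expected dimension by more than $3g+5$. We also give an upper bound to accompany Osserman's lower bound for loci with fixed determinant. The main tool is an estimate for the number of zeros of a product of $2\times2$ matrices of elliptic functions.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a smooth complex projective curve $C$ of genus $g\geqslant2$, and write $U_C(d)$ for the moduli space of semistable bundles of rank two and degree $d$ on it. The stable bundles with at least $k$ independent sections form the Brill--Noether locus $B^k_C(d)$. Their speciality is at least $i:=k+2g-2-d$, and for $k,i\geqslant1$ the expected dimension of the locus is
$$\rho^k_d:=4g-3-ki.$$

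For line bundles on a general curve, Brill--Noether theory consists of an existence theorem and of the converse inequality $h^0h^1\leqslant g$ of Griffiths and Harris (cf.\ \cite{ACGH}). In rank two, most of what is known concerns existence. Teixidor \cite{TB1} constructs components of dimension $\rho^k_d$. Ciliberto and Flamini \cite{CF} describe the general member of such components as an extension of line bundles when $i\leqslant3$. Neither construction limits the other components, and the naive converse $ki\leqslant 4g-3$ is false because of the bundles with canonical determinant \cite{BF,Mu}.

For these bundles, Teixidor's Petri theorem \cite{TB2} gives $k(k+1)\leqslant 6g-6$ on a general curve, and the Bertram--Feinberg--Mukai conjecture predicts that this is sharp. For arbitrary determinant and arbitrary $k$, the best published bound we know is Mercat's inequality.

\begin{theorem}[see \cite{BaF}]\label{thm:mercat}
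Let $C$ be general. If $\Ff$ is semistable of rank two and degree $d\leqslant 2g-2$, with $h^0(\Ff)\geqslant4$, then $d\geqslant 2h^0(\Ff)-4+2\lfloor\frac{g-1}2\rfloor$.
\end{theorem}

This allows $h^0h^1$ to be about $g^2/4$. Our main result is a bound linear in $g$, with no hypothesis on the determinant, the speciality or the component.

\begin{theorem}\label{thm:A}
Let $C$ be a general curve of genus $g\geqslant2$.

\noindent (i) Every semistable rank-two bundle $\Ff$ on $C$ satisfies $h^0(\Ff)\,h^1(\Ff)\leqslant 7g+2$.

\noindent (ii) For $k,i\geqslant1$, every component of $B^k_C(d)$ has dimension at most $\rho^k_d+3g+5$.
\end{theorem}

For instance, in degree $2g-2$ there are at most $\sqrt{7g+2}$ independent sections.

Next let $B^k_C(L)\subseteq B^k_C(d)$ be the locus with determinant $L$, and write $L=\omega_C(A-B)$ with $A,B$ effective and $\deg A=a$. Set $c:=\max\{k-a,0\}$. Osserman \cite[Theorem 1.1]{Os} showed that all components of the stack of bundles with determinant $L$ and a chosen $k$-dimensional space of sections have dimension at least
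$$\rho^k_L:=3g-3-ki+\binom c2 .$$
The same correction term appears in our upper bound.

\begin{theorem}\label{thm:B}
Let $C$ be general, let $A,B$ be general effective divisors of any degrees, and let $L=\omega_C(A-B)$. For $k,i\geqslant 1$, every component of $B^k_C(L)$ has dimension at most $\rho^k_L+\frac{g+c}2+4$.
\end{theorem}

These results fall short of a complete converse. We expect $6$ in place of $7$ in Theorem \ref{thm:A}(i) and have not been able to prove it; \S\,\ref{ss:conj} explains where the loss occurs. For $L=\omega_C$, Theorem \ref{thm:B} is weaker than \cite{TB2}, which we do not use.

\medskip

We degenerate $C$ to a chain of elliptic curves, as in \cite{TB1,TB2}, and follow all twists of $\Ff$ by two marked points, as Pflueger \cite{Pf} does in rank one. For line bundles each elliptic component accounts for at most one Brill--Noether condition. In rank two there is no such local bound, because a component carrying a stable bundle of odd degree may account for arbitrarily many. Such components also require separate treatment in the recent work of Farkas \cite[Proposition 2.4]{Fa}. Moreover, Theorem \ref{thm:A} fails for Petri curves of large genus on K3 surfaces \cite{Vo}, so a proof must use more than Brill--Noether generality in rank one.

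What we use is that the moduli of the elliptic components are algebraically independent. The part of the chain between two consecutive components of odd degree gives a product of $2\times2$ matrices, with one factor for each component, and the Brill--Noether conditions become zeros of this product. We count the zeros by turning the components into Tate curves, one at a time. There are two ways to keep track of the count. One is efficient on the components where a certain twist of the bundle has a section, and the other is efficient on the remaining ones. Their average gives the constant $7$. Totally degenerate elliptic chains with generic parameters were used in rank one in \cite{CDPR}.

\medskip

Section \ref{S:not} fixes notation. Section \ref{S:zero} contains the zero estimate and involves no vector bundles. Section \ref{S:deg} attaches a product of matrices to a semistable bundle. Section \ref{S:BN} proves the two theorems and ends with a conjecture.

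\section{Notation and terminology}\label{S:not}

Ground fields are algebraically closed of characteristic zero. A pointed curve is \emph{generic} over a subfield $\Omega_0$ if its moduli point is the generic point of the moduli space over $\Omega_0$. If no subfield is named, we mean $\Omega_0=\overline{\mathbb Q}$. Several pointed curves are \emph{independent} if together they give the generic point of the product of their moduli spaces. Given a valuation and a lattice in a vector space, a bar denotes reduction. We identify a line with a non-zero vector spanning it.

Let $(C,P,Q)$ be a smooth two-pointed curve, and let $\Ff$ be a rank-two bundle with $\chi(\Ff)=\epsilon$. For $j\equiv\epsilon \pmod 2$ set
$$\Ff^j:=\Ff\left(-\tfrac{j+\epsilon}2\,Q\right).$$
The integers $j\not\equiv\epsilon \pmod 2$ are the \emph{sites} of $\Ff$. For a site $j$ and a line $x$ in the fibre $\Ff_Q$, let $\Ff^j_x\subset\Ff^{j-1}$ be the subsheaf of sections whose value at $Q$ lies in $x$. When $j$ is not a site we put $\Ff^j_x:=\Ff^j$. Thus $\chi(\Ff^j_x)=-j$ for all $j$. We shall study the numbers
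$$b_j(\Ff,x):=\max_{n\in\ZZ}\ \min\left\{h^0(\Ff^j_x(nP)),\,h^1(\Ff^j_x(nP))\right\}.$$

Let $\mathbf A=(A_0,\dots,A_n)$ be linear maps such that $A_0A_1\cdots A_n$ is defined. A vector counts as a map from the ground field. We denote by $\kappa(\mathbf A)$ the largest number of pairwise disjoint intervals $[u,v]$ of indices with $A_u\cdots A_v=0$. This number does not decrease under reduction, and the following properties are immediate.
\begin{itemize}
\item[(K1)] If the sequence is cut at a one-dimensional space, then $\kappa$ is the sum of its values on the two pieces.
\item[(K2)] For a vector $x$ one has $\kappa(\mathbf A)\leqslant\kappa(\mathbf A,x)\leqslant\kappa(\mathbf A)+1$. The first inequality is an equality for general $x$.
\item[(K3)] Let $x\neq0$. Then $\kappa(\mathbf A,T,x)$ equals $\kappa(\mathbf A,Tx)$ if $Tx\neq0$, and equals $\kappa(\mathbf A)+1$ if $Tx=0$.
\end{itemize}

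\section{Zeros of products of matrices}\label{S:zero}

\subsection{Pencils and strings}\label{ss:pencils}

A \emph{block} is a triple $(E,\eta,\gamma)$, where $E$ is an elliptic curve, $\eta,\gamma\in E$, and $\eta$ is not torsion. We write
$$\tau:E\to E/\{\pm1\}=\Pp^1,\qquad z_j:=\gamma+j\eta,\qquad \tau_j:=\tau(z_j)\quad(j\in\ZZ).$$
Blocks are called independent if the pairs $(E,\eta)$ are. Nothing is assumed about the points $\gamma$.

A \emph{pencil} on a block is an injective linear map $M:V\to V'\otimes H^0(\Oc_{\Pp^1}(1))$, where $V$ and $V'$ have dimension $1$ or $2$. It has values $M(t):V\to V'$ for $t\in\Pp^1$, defined up to a scalar. According to its shape, a pencil is a \emph{scalar}, a \emph{row}, a \emph{column} or a \emph{square}. A square pencil is \emph{regular} if its determinant is not identically zero, and the two zeros of the determinant are then its \emph{roots}. A non-regular square pencil has constant image, so it is the product of a constant vector and a row pencil.

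Pencils can be specialized. Take a valuation which is trivial on a field of definition of $(E,\eta)$, and a lattice in $V'$. The inverse image under $M$ of the resulting lattice in $V'\otimes H^0(\Oc_{\Pp^1}(1))$ is a lattice in $V$. With this choice $\overline M$ is injective, so it is a pencil on $(E,\eta,\bar\gamma)$. A composable sequence of pencils is specialized by choosing lattices in this way from left to right.

Fix a parity, and call the integers of that parity \emph{sites}.

\begin{definition}\label{def:weights}
A \emph{transition} is a square pencil $T$ together with a point $\xi\in E$ such that, if $T$ is regular, its roots are $\tau(\xi+\eta)$ and $\tau(\xi-\eta)$. An integer $j$ is \emph{special} if it is not a site and $z_j=\pm\xi$. Let $s\in\{0,1,2\}$ be the number of special integers. The transition is \emph{central} if $2z_{j_c}=0$ for an integer $j_c$ at distance at most $1$ from a special integer. Its \emph{weights} are
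$$(\lambda,\mu):=\begin{cases}(4,4)&\text{if it is central},\\ (8-2s,\,6)&\text{otherwise}.\end{cases}$$
A \emph{string} is a composable sequence $M_0,T_1,\dots,T_r$ on independent blocks, where $M_0$ is a row pencil and the $T_h$ are transitions.
\end{definition}

Transitions specialize to transitions, and their weights do not increase. For a string we write $\mathbf M(j)$ for the sequence of the values of its pencils, each taken at the point $\tau_j$ of its own block.

\subsection{Degeneration of one block}\label{ss:tate}

We use the Berkovich projective line, regarded as a real tree, and the Tate uniformization (cf.\ \cite[Chapter 4]{Be}). For $y\in\mathbb R/\ZZ$ let $\|y\|\in[0,\frac12]$ be its distance from $0$.

Let $(E,\eta)$ be generic over $\Omega_0$ and let $\alpha$ be an irrational number. Then the ground field has a real valuation, trivial on $\Omega_0$, with the following properties:
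\begin{itemize}
\item $E$ is a Tate curve whose period has valuation $1$;
\item the induced homomorphism $\nu:E\to\mathbb R/\ZZ$ satisfies $\nu(\eta)=\alpha$.
\end{itemize}
Indeed, for a Tate curve with such a point, the $j$-invariant has valuation $-1$, and a suitable cross-ratio of $\tau(\eta)$ with three branch points of $\tau$ has valuation $\|\alpha\|$. These two elements are therefore algebraically independent over $\Omega_0$. So the pair is generic, and we may transport the valuation and extend it to the ground field.

The skeleton of $E$ is the circle $\mathbb R/\ZZ$. The map $\tau$ folds it onto a segment $\Sigma=[0,\frac12]$ of the tree of $\Pp^1$. If $\beta$ denotes the retraction of this tree onto $\Sigma$, then
\begin{equation}\label{eq:beta}
\beta(\tau(z))=\|\nu(z)\|,\qquad \beta_j:=\beta(\tau_j)=\|\nu(\gamma)+j\alpha\|.
\end{equation}
Since $\alpha$ is irrational, $\beta_j$ takes each value for at most two integers $j$.

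\begin{lemma}\label{lem:level}
Let $T$ be a regular square pencil from $V$ to $V'$ which is not a linear form times a constant matrix. Fix a lattice in $V'$. There are an interval $[p,p']\subseteq\Sigma$, a set $Y$ of one or two lines of $\overline{V'}$, and a number $\ell(x)\in[p,p']$ for each line $x\subset V$, such that:

\noindent (a) $\beta$ maps both roots into $[p,p']$, and maps them to $p$ and $p'$ if $|Y|=2$;

\noindent (b) on each of the sets $\{\beta(t)<p\}$ and $\{\beta(t)>p'\}$, the vector $T(t)x$ is non-zero and the line $\overline{T(t)x}$ does not depend on $t$;

\noindent (c) if $T(t)x=0$ or $\overline{T(t)x}\notin Y$, then $\ell(x)$ is the point of $[p,p']$ nearest to $\beta(t)$;

\noindent (d) if $t$ is a root, or if $x$ is the kernel of $T$ at a root, then either $T(t)x=0$ or $\overline{T(t)x}\in Y$.
\end{lemma}

\begin{proof}
In suitable coordinates on $\Pp^1$, $\Pp(V)$ and $\Pp(V')$, we have $T(t)x=tx$ with roots $0,\infty$, or $T(t)x=t+x$ with a double root $\infty$. Let $Y$ consist of the reductions of the images of $T$ at the roots. Then (d) is clear. If $x$ is the kernel at a root $t_0$, set $\ell(x):=\beta(t_0)$.

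The lattice defines a point $o$ of the tree of $\Pp(V')$, and two lines have the same reduction exactly when $o$ does not separate them. If $x$ is not a kernel, then $t\mapsto T(t)x$ is an isomorphism. Let $\zeta_x$ be the inverse image of $o$ under it, and set $\ell(x):=\beta(\zeta_x)$. Then $\overline{T(t)x}\notin Y$ if and only if $\zeta_x$ separates $t$ from the roots.

In the first normal form the points $\zeta_x$ differ by dilations, so they lie at one and the same distance from the path joining the roots. Let $\mathcal N$ be the closed neighbourhood of the path with this radius. The radius is zero exactly when $|Y|=2$. In the second normal form the points $\zeta_x$ differ by translations, so they lie on the boundary of a closed horoball $\mathcal N$ centred at the root, and $|Y|=1$.

In both cases $\mathcal N$ is a subtree containing the roots. Put $[p,p']:=\beta(\mathcal N)$; this gives (a). Each of the two sets in (b) lies in a single connected component of the complement of $\mathcal N$, which gives (b). Finally, a branch at $\zeta_x$ which contains no root is disjoint from $\mathcal N$. So if $\zeta_x$ separates $t$ from the roots, it is the point of $\mathcal N$ nearest to $t$. Since $\mathcal N\cap\Sigma=[p,p']$ whenever $p<p'$, this gives (c).
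\end{proof}

\subsection{The estimate}

Let $J$ be a finite set of consecutive sites. A \emph{word} in a two-dimensional space is a family of lines $(x_j)_{j\in J}$. It has \emph{at most $m$ runs} if $J$ is a disjoint union of at most $m$ intervals on each of which it is constant.

\begin{theorem}\label{thm:zero}
Let $M_0,T_1,\dots,T_r$ be a string with weights $(\lambda_h,\mu_h)$. Let $(x_j)$ be a word in the source of its last pencil, and set $Z:=\sum_{j\in J}\kappa(\mathbf M(j),x_j)$.

\noindent (i) If the word takes at most $m$ values, then $Z\leqslant 2m+\sum_h\lambda_h$.

\noindent (ii) If the word has at most $m$ runs, then $Z\leqslant m+1+\sum_h\mu_h$.
\end{theorem}

\begin{proof}
We prove each statement by induction on $r$, for all ground fields at once.

\smallskip\noindent{\bf Step 1.} \emph{First reductions.}
Let $r=0$. A given line is killed by $M_0(t)$ for exactly one $t$. For $j\neq j'$, the equality $\tau_j=\tau_{j'}$ means $2\gamma+(j+j')\eta=0$, which determines $j+j'$. Hence each value of the word contributes at most $2$ to $Z$. Pairs with a given sum are nested, so at most one run contributes $2$ and the others contribute at most $1$. This proves both statements.

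Suppose that some $T_h$ is not regular, and write it as a constant vector times a row. By (K1) the string breaks into two shorter strings, of which the left one is applied to a constant word. Adding the two inductive bounds gives the assertion with $2$ in place of $\lambda_h$ or $\mu_h$. So we may assume that $T:=T_r$ is regular. From now on $\xi,s,\lambda,\mu,z_j$ and $\tau_j$ refer to $T$.

\smallskip\noindent{\bf Step 2.} \emph{Choice of a valuation.}
Take a valuation as in \S\,\ref{ss:tate} for the last block, trivial on a field of definition of all the other pairs $(E_h,\eta_h)$. We take $\alpha>0$ sufficiently small, with one exception.

The exception is the proof of (i) when $s=2$ and $T$ is not central. Let $j_0>j_0'$ be the special integers and put $j_c:=(j_0+j_0')/2$. Then $2z_{j_c}=0$. Put $w:=j_0+1-j_c$ and take $\alpha=\frac1{2w}+\varepsilon$, with $\varepsilon>0$ small and irrational. For $|n|$ bounded, $\|n\alpha\|$ equals $\frac12-|n|\varepsilon$ if $n$ is an odd multiple of $w$, and it stays away from $\frac12$ otherwise. Its maximum is therefore attained only at $n=\pm w$. So the root $t_0=\tau_{j_c+w}=\tau_{j_c-w}$ has the following property:
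\begin{equation}\label{eq:extreme}
\text{the $\beta_j$ with $j\in J$ and $\tau_j\neq t_0$ all lie strictly on one side of $\beta(t_0)$.}
\end{equation}

If $T$ is central, \eqref{eq:extreme} holds for small $\alpha$. Indeed, $\beta_j$ is then at distance $|j-j_c|\alpha$ from an end of $\Sigma$. We take $t_0=\tau_{j_c}$ if $j_c$ is a site, and $t_0=\tau_{j_c\pm1}$ if it is not.

Now specialize $M_0,T_1,\dots,T_{r-1}$ to a string $\overline{\mathbf M}{}'$ over the residue field. This fixes a lattice in the target $V'$ of $T$. Given a word $(y_j)$ in $\overline{V'}$, call $j$ \emph{exceptional} unless $T(\tau_j)x_j$ is non-zero and reduces to $y_j$. If $e$ is the number of exceptional sites, then (K2) and (K3) give
$$Z\leqslant e+\sum_{j\in J}\kappa(\overline{\mathbf M}{}'(j),y_j).$$
For (i) it is thus enough to find $(y_j)$ with $m'$ values, and for (ii) with $m'$ runs, where respectively
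\begin{equation}\label{eq:goal}
2m'+e\leqslant 2m+\lambda,\qquad\qquad m'+e\leqslant m+\mu .
\end{equation}

If $T$ is a linear form times a constant matrix, we can achieve $m'\leqslant m$ and $e\leqslant2$. Otherwise we apply Lemma \ref{lem:level}.

Suppose $p=p'$. By (a) and \eqref{eq:beta} we have $2\nu(\xi)=0$. This excludes the exceptional choice of $\alpha$, for which $2\nu(\xi)=\pm2(j_0-j_c)\alpha$. So $\alpha$ is small, $p$ is at distance $\alpha$ from an end of $\Sigma$, and at most two sites of $J$ have $\beta_j$ within $\alpha$ of that end. By (b) we can again achieve $m'\leqslant m$ and $e\leqslant2$.

Assume henceforth that $p<p'$. For $\beta_j\notin[p,p']$ we put $y_j:=\overline{T(\tau_j)x_j}$.

\smallskip\noindent{\bf Step 3.} \emph{Proof of (i).}
For $\beta_j\in[p,p']$ choose $y_j\in Y$, making $j$ non-exceptional whenever possible. Let $n$ be the number of $j\in J$ such that $\beta_j\in\{p,p'\}$ and $\tau_j$ is not a root. Then $n\leqslant4$.

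Consider a value $x$ of the given word.
\begin{itemize}
\item Suppose that $x$ is the kernel at a root, or that $p<\ell(x)<p'$. By (c) and (d), it produces no value outside $Y$ and at most two exceptional sites.
\item Otherwise, by (b), (c) and (d), it produces at most one value outside $Y$, and its exceptional sites are among those counted by $n$.
\end{itemize}
Therefore
$$2m'+e\leqslant 2m+2|Y|+n .$$

If $|Y|=2$, then $p$ and $p'$ are the images of the roots. For each special integer $j_0$, the roots are $\tau_{j_0-1}$ and $\tau_{j_0+1}$. Hence $n\leqslant4-2s$. A central transition with distinct roots has $s=2$, so $2|Y|+n\leqslant\lambda$ in all cases.

If $|Y|=1$, then $2|Y|+n\leqslant6$. This suffices unless $s=2$ or $T$ is central. In those cases \eqref{eq:extreme} and (a) show that one of $p,p'$ contributes nothing to $n$. Then $2|Y|+n\leqslant4=\lambda$.

\smallskip\noindent{\bf Step 4.} \emph{Proof of (ii).}
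Here $\alpha$ is small, so the function $y\mapsto\|\nu(\gamma)+y\alpha\|$ has at most one turning point on the real interval spanned by $J$. The inverse image of $[p,p']$ is then a union of at most two intervals $I$, on each of which the function is injective. By (b), on each complementary interval $y_j$ depends only on $x_j$. We show that each $I$ adds at most $3$ to the count.

Suppose $|Y|=2$. Then $p'-p\leqslant2\alpha$ by (a), so $I$ contains at most two sites. We allow these to be exceptional and cut at most one run in two.

Suppose $|Y|=1$, and let $m_I$ runs meet $I$. On $I$ we take $y_j$ to be the line in $Y$. Cutting at the ends of $I$ and merging the pieces inside raises the number of runs by at most $3-m_I$. By (c), each run has at most one exceptional site in $I$. The total is again at most $3$.

This gives $m'+e\leqslant m+6$. If $T$ is central, Step 2 shows that the sites with $\beta_j\in[p,p']$ form a single interval $I$ of $J$, defined by an upper bound on $|j-j_c|$. When $|Y|=2$ it has at most three sites, and we cut one run. When $|Y|=1$ we proceed as before. At most one run contains two sites symmetric about $j_c$, so $e\leqslant m_I+1$. In both cases $m'+e\leqslant m+4$, which proves \eqref{eq:goal}.
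\end{proof}

\begin{corollary}\label{cor:zero}
For a string as above, set $W:=\frac12\sum_h(\lambda_h+\mu_h)$.

\noindent (i) For a fixed line $x$ one has $\sum_{j\in J}\kappa(\mathbf M(j),x)\leqslant W+2$.

\noindent (ii) For a column pencil $U$ on a further independent block one has $\sum_{j\in J}\kappa(\mathbf M(j),U(\tau_j))\leqslant W+6$.
\end{corollary}

\begin{proof}
For (i), average the two bounds of Theorem \ref{thm:zero} with $m=1$.

For (ii), if $U$ is a linear form times a constant vector, apply (i) and allow two exceptional sites. Otherwise $t\mapsto U(t)$ is an isomorphism of projective lines. Degenerate its block with $\alpha$ small, and specialize the string. Let $\zeta$ be the inverse image under $U$ of the point defined by the lattice. Then $\overline{U(\tau_j)}$ is constant for $\beta_j<\beta(\zeta)$, and also for $\beta_j>\beta(\zeta)$. After at most two changes, this word has at most two values and at most three runs. Theorem \ref{thm:zero} now gives the bounds $6+\sum\lambda_h$ and $6+\sum\mu_h$, and we average them.
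\end{proof}

\section{Semistable bundles and products of matrices}\label{S:deg}

\subsection{Splitting off an elliptic curve}\label{ss:split}

Let $(C,P,Q)$ have genus $g\geqslant2$ and be generic over $\Omega_0$. Let $\Ff$ be semistable of rank two, with $\chi(\Ff)=\epsilon$. Consider the boundary divisor of $\overline{\mathcal M}_{g,2}$ whose generic point is a curve
$$C_0=C'\cup_N R,\qquad g(R)=1,\quad P\in C',\quad Q\in R.$$
Extend its valuation to a discrete valuation of a finitely generated field of definition of $\Ff$, and then to the ground field. We obtain a family with special fibre $C_0$, and $(C',P,N)$ and $(R,N,Q)$ are independent over $\Omega_0$. The family is pulled back from a regular one. So it carries a line bundle, trivial on $C$, which restricts to $\Oc_{C'}(-N)$ and $\Oc_R(N)$.

By Langton's theorem \cite[Theorem 2.B.1]{HL}, $\Ff$ has a torsion-free limit $\Ff_0$ such that each subsheaf $\Hf\subseteq\Ff_0$, of ranks $r'$ on $C'$ and $r$ on $R$, satisfies
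\begin{equation}\label{eq:ss}
\chi(\Hf)\leqslant r'\left(\tfrac\epsilon2-\tfrac14\right)+\tfrac r4 .
\end{equation}
Quotients satisfy the opposite inequality. To obtain \eqref{eq:ss}, note that it is invariant under twisting by $P$. For $\epsilon\geqslant1$ it is semistability with respect to $(2\epsilon-1)P+Q$.

Let $\Gf\subset\Ff_0$ be the largest subsheaf supported on $R$, and let $\Ff':=\Ff_0/\Gf$. These are rank-two bundles on $R$ and $C'$. There is a linear map $\phi:\Ff'_N\to\Gf(N)_N$ such that
$$\Ff_0=\{(u,w)\in\Ff'\oplus\Gf(N)\mid w(N)=\phi(u(N))\}.$$
The next lemma is a version of the description in \cite{NS}.

\begin{lemma}\label{lem:types}
The bundles $\Ff'$ and $\Gf$ are semistable, and $(\deg\Gf,\rk\phi)$ is $(0,2)$, $(0,1)$ or $(-1,2)$. In the case $(0,1)$, no line subbundle of $\Gf$ of degree $0$ has fibre $\im\phi$ at $N$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:ss} to $\Gf$ and to the kernel of $\Ff'\to\Gf(N)_N$. We get $\deg\Gf\leqslant0$ and $\rk\phi\geqslant1-\deg\Gf$, which leaves the three cases.

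Line subbundles of $\Gf$ have degree at most $0$, again by \eqref{eq:ss}. Let $M$ be one of degree $0$. If $\deg\Gf=-1$, then $(\Gf/M)(N)$ is a quotient of $\Ff_0$. If $\rk\phi=1$ and $M$ has fibre $\im\phi$, then $\Gf/M$ is a quotient of $\Ff_0$. Both quotients have $\chi=0<\frac14$, which is impossible.

Finally, a quotient line bundle $M'$ of $\Ff'$ satisfies $2\chi(M')\geqslant\epsilon$. This proves semistability when $\chi(\Ff')=\epsilon$. When $\chi(\Ff')=\epsilon+1$ we are in the case $(-1,2)$, and the kernel $M''$ of $\Ff'\to M'$ satisfies $\chi(M''(-N))\leqslant\frac\epsilon2-\frac14$ by \eqref{eq:ss}. Hence $2\chi(M'')\leqslant\epsilon+1$.
\end{proof}

For $g=1$ we obtain the same situation with the trivial valuation. Blow up the constant family at the point $P$ of one fibre, pull back $\Ff$, and twist so that $\deg\Gf\in\{0,-1\}$. Then $C'=\Pp^1$ and $\phi$ is invertible.

Let $V^j$ be $\Gf_Q$ if $j$ is a site of $\Ff$, and the ground field otherwise. In the latter case we read $\bar x$ as $1$. Define $V'^j$ in the same way from $\Ff'$ and $\Ff'_N$.

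\begin{proposition}\label{prop:local}
There is a block $(E,\eta,\gamma)$, with $E=\Pic^0(R)$ and $2\eta=\Oc_R(N-Q)$, and there are two pencils on it, one for each parity of $j$, whose values $M(j):V^j\to V'^j$ at $\tau_j$ have the following properties.

\noindent (a) If $\deg\Gf=-1$, the pencils are a row and a column. If $\deg\Gf=0$, they are a transition $(T,\xi)$ and a scalar vanishing at $\tau(\xi)$.

\noindent (b) If $M(j)\bar x\neq0$, then $b_j(\Ff,x)\leqslant b_j(\Ff',M(j)\bar x)$.

\noindent (c) If $M(j)\bar x=0$, then $b_j(\Ff,x)\leqslant b_j(\Ff',x')+1+c_j$ for every $x'$. Here $c_j=1$ if there is a central transition and $2z_j=0$, and $c_j=0$ otherwise.
\end{proposition}

\begin{proof}
Write $\Gf=\Gf_0\otimes\gamma_0$, with $\gamma_0\in E$ and $\det\Gf_0=\Oc_R((\deg\Gf)N)$. Put $\gamma:=\gamma_0+\epsilon\eta$ and $W_z:=H^0(\Gf_0(N)\otimes z)$.

Let $a:=\lfloor(j+\epsilon)/2\rfloor$, and twist by the $a$-th power of the line bundle mentioned above. By semicontinuity, $h^0(\Ff^j_x(nP))$ is at most the dimension $h$ of the space of pairs $(u,w)$ such that
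\begin{equation}\label{eq:pairs}
u\in H^0(\Ff'(nP-aN)),\qquad w(N)=\phi(u(N)),\qquad
\begin{cases} w\in W_{z_j}&\text{if $j$ is not a site},\\ w\in W_{z_j-\eta},\ w(Q)\in\bar x&\text{if $j$ is a site}.\end{cases}
\end{equation}
The bundles $\Ff^j_x(nP)$ and $\Ff'^j_{x'}(nP)$ have the same Euler characteristic. So it suffices to compare $h$ with $h^0(\Ff'^j_{x'}(nP))$. We omit $nP$ from the notation.

We use the following standard fact. Let $\Hf$ be a semistable rank-two bundle on $R$ with trivial determinant. Then its Jordan--H\"older factors are two opposite points of $E$, and its theta divisor $\{z\mid h^0(\Hf\otimes z)>0\}$ is the fibre of $\tau$ formed by them. If $\Hf$ is unstable, all its twists of degree zero have sections.

\smallskip\noindent{\bf Case $\deg\Gf=-1$.}
The space $W_z$ is spanned by a nowhere vanishing section $w_z$. Prescribing the line of $w_z(N)$, or of $w_{z-\eta}(Q)$, defines the theta divisor of a semistable bundle with trivial determinant. So each of these two lines depends isomorphically on $\tau(z)$.

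For non-sites take the column $\phi^{-1}w_z(N)$. Then \eqref{eq:pairs} gives $h=h^0(\Ff'^j_{M(j)})$. For sites take the row $x\mapsto x\wedge w_{z-\eta}(Q)$. If it does not vanish at $(z_j,\bar x)$, then $w=0$ and $u(N)=0$, so $h=h^0(\Ff'^j)$. If it vanishes, $h$ is larger by at most one.

\smallskip\noindent{\bf Case $\deg\Gf=0$.}
Let $\pm\xi$ be the Jordan--H\"older factors of $\Gf_0$. If $j$ is not a site, then $h\leqslant h^0(\Ff'^j)+h^0(\Gf_0\otimes z_j)$. The last term is zero unless $z_j=\pm\xi$, and it can equal $2$ only if moreover $2z_j=0$. This proves (b) and (c) for such $j$.

For sites, let $e_N,e_Q$ be the evaluation maps on the two-dimensional space $W_{z-\eta}$. Their determinants vanish on the divisors $z-\eta=\pm\xi$ and $z+\eta=\pm\xi$ respectively. Put
$$T_0:=e_N\circ\adj(e_Q),\qquad T:=\adj(\phi)\circ T_0 .$$
The coefficient $T_0x\wedge x'$ is the determinant of $W_{z-\eta}\to\Gf_Q/x\oplus\Gf(N)_N/x'$. It is therefore the equation of the theta divisor of the bundle $\Hf_{x,x'}\subset\Gf_0(N)\otimes(-\eta)$ of sections with values in $x$ at $Q$ and in $x'$ at $N$. This bundle has trivial determinant. Hence the entries of $T_0$ are linear forms in $\tau(z)$, and the zeros of $\det T_0$ are $\tau(\xi\pm\eta)$.

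If $\phi$ is invertible, $T$ is thus a regular transition. If $\rk\phi=1$, Lemma \ref{lem:types} shows that $\Hf_{x,\im\phi}$ is semistable for every $x$. So no line is killed by all values of $T$, and $T$ is a non-regular transition.

Now put $z=z_j$ and $W':=e_Q^{-1}(\bar x)$. If $T\bar x\neq0$, then $W'$ is the line spanned by $\adj(e_Q)\bar x$. For either rank of $\phi$, the conditions \eqref{eq:pairs} then say that $u(N)\in T\bar x$, and $w$ is determined by $u$. This gives (b).

For (c) there are three possibilities.
\begin{itemize}
\item If $\dim W'=1$, then $h\leqslant h^0(\Ff'^{j+1})+1$.
\item If $e_N$ is invertible, then $h\leqslant h^0(\Ff'^{j-1})$.
\item Otherwise $h\leqslant h^0(\Ff'^{j+1})+2$, and both $e_N$ and $e_Q$ are singular. Then $j-1$ and $j+1$ are both special, so $2z_j=0$ and $T$ is central.
\end{itemize}
Since $\Ff'^{j+1}\subset\Ff'^j_{x'}\subset\Ff'^{j-1}$, with quotients of length one, (c) follows.
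\end{proof}

\subsection{The two-point inequality}

\begin{proposition}\label{prop:chain}
Let $(C,P,Q)$ have genus $g$ and be generic over $\Omega_0$, and let $\Ff$ be semistable of rank two. There are a valuation trivial on $\Omega_0$, a lattice in $\Ff_Q$, and $g$ blocks over the residue field, independent over $\Omega_0$, with the following property. The $h$-th block carries two pencils as in Proposition \ref{prop:local}(a), with values $M_h(j)$, and for all $j$ and $x$
\begin{equation}\label{eq:chain}
b_j(\Ff,x)\leqslant\kappa(M_1(j),\dots,M_g(j),\bar x)+\sum_{h=1}^gc_{h,j}.
\end{equation}
Here $c_{h,j}$ is defined for the $h$-th block as in Proposition \ref{prop:local}(c).
\end{proposition}

\begin{proof}
For $g=0$ all the bundles $\Ff^j_x(nP)$ are balanced, so $b_j=0$. For $g\geqslant1$, apply \S\,\ref{ss:split}. Then apply the induction hypothesis to $(C',P,N)$ and $\Ff'$, over the algebraic closure of the field generated by $\Omega_0$ and the moduli of $(R,N,Q)$. This gives a second valuation, a lattice in $\Ff'_N$, and sequences $\mathbf A=(M_1(j),\dots,M_{g-1}(j))$.

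Specialize the pencils $M$ of Proposition \ref{prop:local} along the second valuation, as in \S\,\ref{ss:pencils}, and call the result $M_g$. The numbers $c_j$ do not decrease. We use the composite of the two valuations and the corresponding lattice in $\Ff_Q$. Let $x_1$ be the first reduction of $x$ and $\bar x$ the final one.

If $M_g(j)\bar x\neq0$, this vector is the reduction of $M(j)x_1$. Then \eqref{eq:chain} follows from Proposition \ref{prop:local}(b) and (K3).

If $M_g(j)\bar x=0$, the first term on the right of \eqref{eq:chain} is $\kappa(\mathbf A)+1$. When $M(j)x_1\neq0$ we conclude by (b) and (K2). When $M(j)x_1=0$ we conclude by (c) and (K2), choosing $x'$ with general reduction.
\end{proof}

\begin{theorem}\label{thm:two}
Let $(C,P,Q)$ be a generic two-pointed curve of genus $g$. For every semistable rank-two bundle $\Ff$ and every line $x\subset\Ff_Q$,
$$\sum_{j\in\ZZ}b_j(\Ff,x)\leqslant7g+2 .$$
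\end{theorem}

\begin{proof}
Sum \eqref{eq:chain} over a finite interval of integers. For one of the two parities of $j$, the sequence has a two-dimensional target on the left. For that parity we prefix a row pencil on one more independent block, which cannot decrease $\kappa$.

Now cut the sequences of both parities at all one-dimensional spaces, using (K1). The pieces are of three kinds:
\begin{itemize}
\item a scalar for each block which carries a transition;
\item a string followed by a column, for each of the remaining blocks;
\item one string followed by $\bar x$.
\end{itemize}
Every transition belongs to exactly one of these strings. We apply Corollary \ref{cor:zero} to each string and distribute the terms among the blocks.

The line $\bar x$ contributes $2$. A block with a row and a column contributes $6$. The scalar of any other block vanishes for $s$ values of $j$, and $2z_j=0$ holds for at most one $j$. So a block with a non-central transition contributes at most
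$$s+\tfrac12\big((8-2s)+6\big)=7,$$
and a block with a central transition contributes at most $s+1+4\leqslant7$.
\end{proof}

\section{Brill--Noether loci}\label{S:BN}

The conclusions of Theorems \ref{thm:A} and \ref{thm:B} are constructible conditions, and for each $g$ only finitely many pairs $(d,k)$ are involved. So we may assume that $C$ is generic, and choose $P,Q$ so that $(C,P,Q)$ is generic. Put
$$e:=i-k=2g-2-d,\qquad t_j:=\#\{(u,v)\mid 1\leqslant u\leqslant k,\ 1\leqslant v\leqslant i,\ v-u=j\}.$$
Then $t_j=\max\{0,\min\{k,i,i-j,k+j\}\}$ and $\sum_jt_j=ki$.

The sheaves $\Ff^j_x$ form a decreasing chain with quotients of length one. Hence
\begin{equation}\label{eq:rect}
h^0(\Ff^e_x)\geqslant k\quad\Longrightarrow\quad b_j(\Ff,x)\geqslant t_j\ \text{ for all }j.
\end{equation}

\subsection{Arbitrary determinant}

The next lemma turns each parameter of a family into one more term of the sum in Theorem \ref{thm:two}.

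\begin{lemma}\label{lem:theta}
Let $Z\subseteq B^k_C(d)$ be irreducible of dimension $D$, and let $S$ be a set of $D$ even integers. There are a semistable bundle $\Ff$ of even degree and a line $x\subset\Ff_Q$ such that
$$h^0(\Ff^e_x)\geqslant k,\qquad h^0\big(\Ff^j(\tfrac j2P)\big)\geqslant1\quad\text{for all }j\in S.$$
In particular $b_j(\Ff,x)\geqslant1$ for $j\in S$. If $Z\subseteq B^k_C(L)$, then $\det\Ff^e_x=L$.
\end{lemma}

\begin{proof}
If $d$ is even, let $Z'$ be the closure of $Z$ in $U_C(d)$.

If $d$ is odd, consider all elementary transformations $\Ef\subset\Ff\subset\Ef(Q)$ of degree $d+1$, with $\Ef\in Z$. They are semistable. Let $Z'$ be the closure of their locus in $U_C(d+1)$. A strictly semistable $\Ff$ is determined by a line subbundle of $\Ef$ of degree $(d-1)/2$, and there are finitely many of these (cf.\ \cite{LN}). Indeed, the product of two distinct ones has the form $(\det\Ef)(-p)$ with $p\in C$. An infinite family would give a curve in the Picard variety whose sum with itself is a copy of $C$, which is impossible for $g\geqslant2$. So the general $\Ff$ is stable. It arises from at most a one-parameter family of bundles $\Ef$, and therefore $\dim Z'\geqslant D$.

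In both cases, semistable reduction and semicontinuity show that each point of $Z'$ has a semistable representative $\Ff$ with $h^0(\Ff^e_x)\geqslant k$ for some $x$. The condition $h^0(\Ff^j(\frac j2P))\geqslant1$ defines a generalized theta divisor, which is ample \cite{DN}. Any $D$ such divisors meet on the projective variety $Z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For (i), take $k=h^0(\Ff)$ and $i=h^1(\Ff)$, so that $\Ff=\Ff^e$. By \eqref{eq:rect} and Theorem \ref{thm:two} we get $ki\leqslant7g+2$.

For (ii), apply Lemma \ref{lem:theta} to a component of dimension $D$, taking all elements of $S$ larger than $i$. We get $ki+D\leqslant7g+2$, that is, $D\leqslant\rho^k_d+3g+5$.
\end{proof}

\subsection{The determinants $\omega_C(A-B)$}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $a=\deg A$ and $b=\deg B$, so that $e=b-a$. Take $A,B$ generic over a field of definition of $(C,P,Q)$. Apply Lemma \ref{lem:theta} to a component of $B^k_C(L)$ of dimension $D$, again with all elements of $S$ larger than $i$. Then specialize $A$ to $aP$ and $B$ to $bQ$.

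By semistable reduction we obtain a pair $(\Ff,x)$ which satisfies the same inequalities, and for which
$$\det\Ff^j_x=\omega_C(aP-(a+j)Q)\quad\text{for all }j.$$
It follows that
$$\omega_C\otimes\Ff^j_x(nP)^\vee\cong\Ff_x^{-j-2a}(-(n+a)P).$$
By Serre duality, $b_j(\Ff,x)$ is therefore symmetric about $j=-a$.

Since $i\geqslant k-a$, we have $t_{-a}=c$ and $\sum_{j<-a}t_j=\binom c2$. By symmetry, \eqref{eq:rect} and Theorem \ref{thm:two},
$$2\left(ki-\binom c2+D\right)-c\leqslant7g+2 .$$
This is the asserted inequality.
\end{proof}

\subsection{A conjecture on the optimal constant}\label{ss:conj}

\begin{conjecture}
There is an absolute constant $c_0$ such that every semistable rank-two bundle on a general curve of genus $g$ satisfies $h^0(\Ff)h^1(\Ff)\leqslant6g+c_0$.
\end{conjecture}

The Bertram--Feinberg--Mukai conjecture would show that $6$ cannot be lowered.

In the proof of Theorem \ref{thm:two}, the components of odd degree already contribute $6$. A block with a non-central transition contributes $s+\lambda=8-s$ if we use Theorem \ref{thm:zero}(i), and $s+\mu=6+s$ if we use Theorem \ref{thm:zero}(ii). Apart from central transitions, the method thus reaches $6$ on a string in which all transitions have $s=0$, and on a string in which all have $s=2$. The main loss comes from strings containing both kinds. There the choice of $\alpha$ needed for $s=2$ destroys the runs needed for $s=0$, and we do not know an estimate which handles both at once.

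\end{document}
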